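\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\VV}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\lra}{\longrightarrow}
\newcommand{\qf}[1]{\langle#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}

\title{Witt kernels of function fields of Severi--Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quadratic forms that become hyperbolic over the function field of the Severi--Brauer variety of a central simple algebra are determined whenever the index is not divisible by $8$. For a biquaternion algebra they are Witt equivalent to the multiples of the Albert form, and this fact is part of an exact sequence that also yields the annihilator of the Albert form. For an algebra of exponent $2$ and index at least $8$, the corresponding ideal of the Witt ring is not finitely generated once a variable is adjoined to the base field. We also find the Severi--Brauer varieties whose Witt ring embeds in that of their function field over every extension of the base field.
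\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a central simple algebra over a field $k$ of characteristic different from $2$, and let $F$ be the function field of its Severi--Brauer variety $X$. The \emph{Witt kernel}
\[
W(F/k)=\ker\bigl(W(k)\lra W(F)\bigr)
\]
consists of the classes of the quadratic forms that are hyperbolic over every splitting field of $A$. It depends only on the division algebra $D$ that represents the $2$-primary component of the Brauer class of $A$. It is zero if $D=k$, and it is generated by the norm form if $D$ is a quaternion algebra. To our knowledge, it has not been determined in any other index.

The paper has two parts. In the first, which runs from Section~\ref{sec:koszul} to Section~\ref{sec:exact}, we solve the problem for $D$ of degree $4$. If $D$ is a biquaternion algebra with Albert form $\alpha$, then
\begin{equation}\label{eq:intro1}
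W(F/k)=\alpha\cdot W(k).
\end{equation}
If $D$ has exponent $4$, then $W(F/k)$ is additively generated by an explicit family of $12$-dimensional forms; see Theorem~\ref{thm:kernel}. Both statements are deduced from a result valid in every even degree $2m$: the kernel of $W(k)\to W(X)$ consists of the classes of the quadratic spaces on which the algebra $\lambda^mA$ acts compatibly with its canonical involution; see Theorem~\ref{thm:WX}. When $A$ is a biquaternion algebra, we extend \eqref{eq:intro1} to an exact sequence
\begin{multline}\label{eq:intro2}
W(k)\overset{\alpha}\lra W(k)\lra W(F)\lra\bigoplus_{x\in X^{(1)}}W(k(x))\lra\bigoplus_{x\in X^{(2)}}W(k(x))\\
\lra\bigoplus_{x\in X^{(3)}}W(k(x))\lra W(k)\overset{\alpha}\lra W(k).
\end{multline}
In particular, the annihilator of an Albert form is generated by the Scharlau transfers from the finite extensions over which it is hyperbolic.

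The second part, Section~\ref{sec:higher}, shows that the situation changes in higher index. If $A$ has exponent $2$ and index at least $8$, the Witt kernel for $A_{k(t)}$ is not a finitely generated ideal of $W(k(t))$; see Theorem~\ref{thm:notfg}. Thus, in exponent $2$, the Witt kernel is finitely generated over all extensions of $k$ exactly when the index is at most $4$, and then it is principal. Moreover, $W(X)\to W(F)$ is injective over all extensions of $k$ if and only if $\ind A$ is odd or $\deg A\le4$; see Theorem~\ref{thm:inj}. We do not obtain generators of $W(F/k)$ when the index is divisible by $8$, and that part of the problem remains open.

For conics, the counterpart of \eqref{eq:intro2} goes back to Pfister \cite{Pf} and Parimala; Qu\'eguiner-Mathieu and Tignol \cite[Section~6]{QT} gave it its present form and described the kernel of $W(k)\to W(X)$ through hermitian forms over the quaternion algebra. The excellence of function fields of conics has no analogue in index divisible by $4$, by a theorem of Izhboldin and Karpenko \cite{IK}. The kernel of $k\to F$ in Galois cohomology of degree $3$ was studied by Peyre \cite{Pey}. The surjectivity of $W(k)\to W(X)$ is due to Pumpl\"un \cite{Pum}; together with the purity theorem of Balmer and Walter \cite{BW}, it already gives the exactness of \eqref{eq:intro2} at $W(F)$. Our proof of Theorem~\ref{thm:WX} adapts the method of Walter \cite{Wal} for projective bundles, which Xie \cite{Xie} has applied to quadrics.

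\subsection*{Notation}
Quadratic forms are nonsingular and are identified with symmetric bilinear forms. We write $I^rk$ for the powers of the fundamental ideal of $W(k)$, and $n_Q$ for the norm form of a quaternion algebra $Q$. The degree of $A$ is denoted by $n$. If $K$ is an extension of $k$, then $K(X)$ is the function field of $X_K$. The set of points of codimension $p$ on $X$ is $X^{(p)}$.

\section{Koszul complexes on Severi--Brauer varieties}\label{sec:koszul}

This section sets up the vector bundles on $X$ that are used later, and relates the Koszul complex to the algebra $\lambda^mA$.

Fix a finite Galois extension $\ell/k$ with group $\Gamma$ and an identification $A_\ell=\End_\ell V$. For $\sigma\in\Gamma$, choose a $\sigma$-semilinear bijection $g_\sigma$ of $V$ that induces the action of $\sigma$ on $A_\ell$. Then $g_\sigma g_\tau=c_{\sigma,\tau}g_{\sigma\tau}$ with $c_{\sigma,\tau}\in\ell^\times$. A \emph{space of weight $i$} is a finite-dimensional $\ell$-vector space with semilinear bijections satisfying these relations with $c_{\sigma,\tau}^i$ in place of $c_{\sigma,\tau}$. Such spaces are the modules over a crossed product, so they form a semisimple category $\VV_i$ with a single simple object, whose dimension over $\ell$ is $\ind A^{\otimes i}$. Weights add under tensor products and change sign under duality. By descent, $\VV_0$ is the category of finite-dimensional $k$-vector spaces. We let $\delta=\bigwedge^nV$, a line of weight $n$.

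The variety $X_\ell$ is the projective space $\mathbb P(V)$ of lines in $V$, and its tautological bundle $\OO(-1)$ has weight $1$. Hence, for $M\in\VV_i$, the bundle $M\otimes\OO(i)$ descends to a vector bundle $M(i)$ on $X$. For $M\in\VV_i$ and $M'\in\VV_j$,
\begin{equation}\label{eq:ext}
\Ext^p\bigl(M(i),M'(j)\bigr)=\bigl(M^\vee\otimes M'\otimes H^p(\mathbb P(V),\OO(j-i))\bigr)^\Gamma.
\end{equation}
This group vanishes for all $p$ if $0<i-j<n$, and for $p\ne0$ if $i-j<n$. Exterior multiplication by the tautological section of $V(1)$ gives the exact Koszul complex
\begin{equation}\label{eq:koszul}
0\lra\OO_X\lra V(1)\lra\textstyle(\bigwedge^2V)(2)\lra\cdots\lra\delta(n)\lra0.
\end{equation}

For the rest of this section, let $n=2m$ with $m\ge2$. After the choice of a base of $\delta$, the exterior product is a nonsingular bilinear form $w$ on $\bigwedge^mV$. The endomorphism algebra of $\bigwedge^mV$ in $\VV_m$ is $\lambda^mA$, and the involution adjoint to $w$ descends to its canonical involution $\gamma$; see \cite[Section~10]{BoI}. A bilinear form $q$ on a $\lambda^mA$-module is called \emph{compatible} if
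\[
q(\beta x,y)=q(x,\gamma(\beta)y)\quad\text{for all $\beta\in\lambda^mA$ and all $x$, $y$.}
\]
The Witt classes of compatible quadratic spaces form an ideal of $W(k)$, which we denote by $J(A)$.

\begin{lem}\label{lem:compat}
Every $\lambda^mA$-module of finite type has the form $N\otimes\bigwedge^mV$ with $N\in\VV_{-m}$. A bilinear form on this module is compatible if and only if over $\ell$ it equals $b\otimes w$ for some bilinear form $b$ on $N$.
\end{lem}

\begin{proof}
For a module $P$, take for $N$ the space of $(\lambda^mA)_\ell$-linear maps $\bigwedge^mV\to P_\ell$. Every bilinear form on $P_\ell$ can be written as $\sum b_r\otimes w(\,\cdot\,,\beta_r\,\cdot\,)$ with linearly independent $b_r$ and with $\beta_r\in\End_\ell(\bigwedge^mV)$. It is compatible exactly when each $\beta_r$ is central.
\end{proof}

\begin{prop}\label{prop:metabolic}
Every compatible quadratic space becomes metabolic over $X$.
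\end{prop}

\begin{proof}
Write the space as $N\otimes\bigwedge^mV$. The image of the Koszul differential
\[
\textstyle(N\otimes\bigwedge^{m-1}V)(-1)\lra(N\otimes\bigwedge^mV)(0)
\]
is a subbundle whose fiber at the line spanned by $v$ is $N\otimes(v\wedge\bigwedge^{m-1}V)$. This subspace is totally isotropic for $b\otimes w$. It has half the dimension of the whole space, because $\binom{2m-1}{m-1}=\frac12\binom{2m}{m}$.
\end{proof}

Let $\DD$ be the bounded derived category of vector bundles on $X$, and let $C^\sharp$ denote the dual of a complex $C$. We call $C$ \emph{linear} if $C^i=0$ for $|i|\ge m$ and each other term has the form $C^i=M_i(i)$ with $M_i\in\VV_i$. The dual of a linear complex is linear.

\begin{lem}\label{lem:linear}
If $C$ and $C'$ are linear, then $\Hom_\DD(C,C')$ is the group of chain maps $C\to C'$, and $\Hom_\DD(C[1],C')=0$.
\end{lem}

\begin{proof}
By \eqref{eq:ext}, there are no higher extensions between the terms of $C$ and those of $C'$. Morphisms from shifts of $C$ to $C'$ may therefore be computed in the homotopy category. Both assertions follow, since $\Hom(C^{i+1},C'^i)=0$ for all $i$.
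\end{proof}

For $N\in\VV_{-m}$, tensor \eqref{eq:koszul} with $N(-m)$ and remove the two extreme terms. This produces a linear complex $K(N)$ with
\[
K(N)^i=\textstyle(N\otimes\bigwedge^{m+i}V)(i)\quad\text{for $|i|<m$.}
\]
Its only nonzero cohomology sheaves are $N(-m)$ in degree $1-m$ and $(N\otimes\delta)(m)$ in degree $m-1$. Hence there is an exact triangle
\begin{equation}\label{eq:triangle}
(N\otimes\delta)(m)[-m]\lra N(-m)[m-1]\lra K(N)\lra(N\otimes\delta)(m)[1-m].
\end{equation}

\begin{lem}\label{lem:middle}
For every chain map $\varphi\colon K(N)\to K(N)^\sharp$, the component $\varphi^0$ is a compatible bilinear form on $N\otimes\bigwedge^mV$.
\end{lem}

\begin{proof}
We may extend scalars to $\ell$, so that $K(N)=N\otimes K$ with $K=K(\ell)$. A chain endomorphism of $K$ is a family of linear operators $f_j$ on $\bigwedge^jV$, for $1\le j\le n-1$, such that
\[
f_{j+1}(v\wedge x)=v\wedge f_j(x)\quad\text{for $v\in V$, $x\in\textstyle\bigwedge^jV$ and $1\le j\le n-2$.}
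\]
Taking $j=1$ and $x=v$, we see that every vector is an eigenvector of $f_1$. So $f_1$ is a scalar, and by induction every $f_j$ is the same scalar. Thus $\End K=\ell$.

With suitable signs, the exterior products $\bigwedge^{m+i}V\times\bigwedge^{m-i}V\to\delta$ define a chain isomorphism $\theta\colon K\to K^\sharp$ such that $\theta^0=w$. It follows that $\varphi=b\otimes\theta$ for some $b\colon N\to N^\vee$. Therefore $\varphi^0=b\otimes w$, and Lemma~\ref{lem:compat} applies.
\end{proof}

\section{The Witt ring of a Severi--Brauer variety}\label{sec:WX}

We now compute the kernel of $W(k)\to W(X)$ by means of Balmer's Witt groups $W^j$ of triangulated categories with duality \cite{Bal1}. These groups are $4$-periodic in $j$. We write $W^j(X)=W^j(\DD)$; then $W^0(X)=W(X)$ by \cite{Bal2}. For the field $k$, the group $W^j(k)$ is $W(k)$ if $j\equiv0\bmod4$ and is zero otherwise.

If $\BB$ is a thick subcategory of $\DD$ stable under duality, there is an exact localization sequence
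\begin{equation}\label{eq:loc}
\cdots\lra W^j(\BB)\lra W^j(\DD)\lra W^j(\DD/\BB)\overset{\partial}\lra W^{j+1}(\BB)\lra\cdots;
\end{equation}
see \cite{Bal1} and \cite[Theorem~2.1]{BW}. The same holds for any pair of such subcategories. If a class in $W^j(\DD/\BB)$ is represented by a symmetric morphism $\psi\colon P\to P^\sharp[j]$ of $\DD$, then its image under $\partial$ is represented by a symmetric form on the cone of $\psi$.

\begin{lem}\label{lem:neutral}
Let $(C,\varphi)$ be a symmetric space in a triangulated category with duality $*$. Suppose there is an exact triangle
\[
L\overset{u}\lra C\xrightarrow{u^*\varphi}L^*\lra L[1]
\]
with $\Hom(L[1],L^*)=0$. Then the Witt class of $(C,\varphi)$ is zero.
\end{lem}

\begin{proof}
Dualizing the triangle and identifying $C^*$ with $C$ through $\varphi$, we get an exact triangle with the same first two morphisms. Under the hypothesis, these determine the third morphism; see \cite[Corollaire~1.1.10]{BBD}. So the triangle is self-dual, which means that $(C,\varphi)$ is neutral.
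\end{proof}

Let $\DD_i\subset\DD$ be the subcategory of direct sums of shifts of bundles $M(i)$ with $M\in\VV_i$. By \eqref{eq:ext}, it is equivalent to the bounded derived category of $\VV_i$, and $\Hom(\DD_i,\DD_j)=0$ for $0<i-j<n$. The duality exchanges $\DD_i$ and $\DD_{-i}$. Any $n$ consecutive subcategories $\DD_i$ form a semiorthogonal decomposition of $\DD$. Indeed, this is proved in \cite{Ber} for one choice of consecutive indices, and \eqref{eq:koszul} allows one to shift the indices.

From now on, $\BB$ is the triangulated subcategory generated by the $\DD_i$ with $|i|<n/2$. It is thick and stable under duality. If $n$ is odd, then $\BB=\DD$.

\begin{lem}\label{lem:B}
Scalar extension induces isomorphisms $W^j(k)\simeq W^j(\BB)$.
\end{lem}

\begin{proof}
As $W^j(\DD_0)=W^j(k)$, it suffices by localization to show that all the Witt groups of $\BB/\DD_0$ vanish. Let $\BB_+$ and $\BB_-$ be generated by the $\DD_i\subset\BB$ with $i>0$ and with $i<0$, respectively. Because $\Hom(\BB_+,\DD_0)=0$, morphisms out of objects of $\BB_+$ are the same in $\BB$ and in $\BB/\DD_0$. Hence $\Hom(\BB_+,\BB_-)=0$ in the quotient.

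Every object $C$ of the quotient thus lies in a functorial triangle $C_+\to C\to C_-\to C_+[1]$ with $C_\pm\in\BB_\pm$. The shifted dualities exchange $\BB_+$ and $\BB_-$, so a symmetric form on $C$ identifies $C_-$ with the dual of $C_+$. Lemma~\ref{lem:neutral} shows that its Witt class is zero.
\end{proof}

Assume again that $n=2m\ge4$. Then $\DD$ is generated by $\BB$ and $\DD_m$, and $\Hom(\DD_m,\BB)=0$. Therefore $\DD_m\to\DD/\BB$ is an equivalence, and
\begin{equation}\label{eq:lift}
\Hom_\DD(P,C)=\Hom_{\DD/\BB}(P,C)\quad\text{for $P\in\DD_m$ and $C\in\DD$.}
\end{equation}

\begin{lem}\label{lem:quotient}
The group $W^j(\DD/\BB)$ is zero for $j$ even. Every class in $W^{-1}(\DD/\BB)$ is represented by a form on an object $M(m)[-m]$ with $M\in\VV_m$. The boundary of such a form is represented by a compatible quadratic form on $M^\vee\otimes\bigwedge^mV$.
\end{lem}

\begin{proof}
Let $\PP_a$ be the category of objects $M(m)[a]$ of $\DD/\BB$. Every object of $\DD/\BB$ is a direct sum of objects of the various $\PP_a$, and there is no nonzero morphism between $\PP_a$ and $\PP_{a'}$ for $a\ne a'$. By \eqref{eq:triangle}, we have $N(-m)\simeq(N\otimes\delta)(m)[1-n]$ in the quotient. So the $j$-th shifted duality maps $\PP_a$ to $\PP_{j+1-n-a}$.

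It follows that a symmetric space is the orthogonal sum of a hyperbolic space and of its component in $\PP_a$, where $2a=j+1-n$. There is no such integer $a$ if $j$ is even, and $a=-m$ if $j=-1$. This proves the first two assertions.

Now let $P=M(m)[-m]$ and $N=M^\vee$. By \eqref{eq:lift}, a form on $P$ lifts to a unique morphism
\[
\psi\colon P\lra P^\sharp[-1]=N(-m)[m-1]
\]
of $\DD$, which is symmetric by uniqueness. Its cone lies in $\BB$. The triangle defined by $\psi$ and the triangle \eqref{eq:triangle} both decompose $N(-m)[m-1]$ into an object of $\DD_m$ and an object of $\BB$. Hence the cone is isomorphic to $K=K(N)$, and the boundary is represented by a symmetric isomorphism $\varphi\colon K\to K^\sharp$.

By Lemma~\ref{lem:linear}, $\varphi$ is a symmetric isomorphism of complexes. So $\varphi^0$ is a quadratic form on $N\otimes\bigwedge^mV$, and it is compatible by Lemma~\ref{lem:middle}. Let $L\subset K$ be the subcomplex of terms of degree $\ge0$. Map it to $K\oplus K^0$ by the inclusion and the projection. The form $\varphi\perp-\varphi^0$ then gives a sequence of complexes
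\[
0\lra L\lra K\oplus K^0\lra L^\sharp\lra0,
\]
which is exact in every degree. Lemmas~\ref{lem:linear} and~\ref{lem:neutral} show that $(K,\varphi)$ and $(K^0,\varphi^0)$ have the same class in $W^0(\BB)$.
\end{proof}

\begin{thm}\label{thm:WX}
If $n$ is odd, then $W(k)\to W(X)$ is bijective. If $n=2m\ge4$, the following sequence is exact:
\[
0\lra J(A)\lra W(k)\lra W(X)\lra0.
\]
\end{thm}

\begin{proof}
For $n$ odd, this is Lemma~\ref{lem:B}. For $n$ even, \eqref{eq:loc} and Lemmas~\ref{lem:B} and~\ref{lem:quotient} give an exact sequence
\[
W^{-1}(\DD/\BB)\overset{\partial}\lra W(k)\lra W(X)\lra0
\]
in which the image of $\partial$ is contained in $J(A)$. The opposite inclusion follows from Proposition~\ref{prop:metabolic}.
\end{proof}

\section{Witt kernels in index at most four}\label{sec:kernel}

To pass from $X$ to its function field, we use the following result of Balmer and Walter.

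\begin{lem}\label{lem:support}
Every element in the kernel of $W(X)\to W(F)$ vanishes on an open subset whose complement has codimension at least $4$. In particular, $W(X)\to W(F)$ is injective if $n\le4$.
\end{lem}

\begin{proof}
Let $\DD^{(p)}$ be the category of complexes with support of codimension at least $p$. By \cite[Sections~6 and~7]{BW}, we have $W^0(\DD/\DD^{(1)})=W(F)$, and $W^0(\DD^{(p)}/\DD^{(p+1)})=0$ unless $4$ divides $p$. By localization, every element of the kernel comes from $W^0(\DD^{(4)})$. It therefore vanishes outside the support of a complex in $\DD^{(4)}$.
\end{proof}

Let $D$ be a division algebra of degree $4$. Then $\lambda^2D$ has degree $6$ and is Brauer equivalent to $D^{\otimes2}$, and the involution $\gamma$ is orthogonal. If $D$ has exponent $2$, it is a biquaternion algebra, and $\gamma$ is adjoint to an Albert form $\alpha$ of $D$; see \cite[Section~16.A]{BoI}.

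If $D$ has exponent $4$, then $\lambda^2D=\End_Q(Q^3)$ for a quaternion division algebra $Q$, and $\gamma$ is adjoint to a skew-hermitian form $h=\qf{z_1,z_2,z_3}$ for the conjugation of $Q$. For each nonzero pure quaternion $z\in Q$, we define a $12$-dimensional quadratic form on $Q^3$ by
\[
q_z(x)=\Trd\bigl(h(x,x)z\bigr)=\sum_{i=1}^3\Trd(\overline{x_i}\,z_i\,x_i\,z).
\]

\begin{thm}\label{thm:kernel}
Suppose that $\ind A$ is not divisible by $8$, and let $D$ be the division algebra representing the $2$-primary component of the Brauer class of $A$.
\begin{enumerate}
\item[(a)] If $D=k$, then $W(F/k)=0$.
\item[(b)] If $D$ is a quaternion algebra, then $W(F/k)=n_D\cdot W(k)$.
\item[(c)] If $D$ has degree $4$ and exponent $2$, then $W(F/k)=\alpha\cdot W(k)$.
\item[(d)] If $D$ has degree $4$ and exponent $4$, then $W(F/k)$ is generated as a group by the forms $q_z$.
\end{enumerate}
\end{thm}

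\begin{proof}
If $E$ splits $A$, then $E(X)/E$ is purely transcendental. So a form is hyperbolic over $F$ if and only if it is hyperbolic over every splitting field of $A$. Every splitting field of $A$ splits $D$, and every splitting field of $D$ has an extension of odd degree that splits $A$. By Springer's theorem, we may therefore assume that $A=D$. Then (a) is clear, and (b) is classical; see \cite[Corollary~X.4.28]{Lam}.

If $\deg D=4$, then $W(F/k)=J(D)$ by Theorem~\ref{thm:WX} and Lemma~\ref{lem:support}. In case (c), the algebra $\lambda^2D$ is the endomorphism algebra of the space underlying $\alpha$. The argument of Lemma~\ref{lem:compat}, applied over $k$, shows that the compatible quadratic forms are the products $\psi\otimes\alpha$.

In case (d), every $\lambda^2D$-module of finite type is isomorphic to $(Q^3)^r$ for some $r$. The compatible bilinear forms on it make up a $k$-vector space of dimension $4r^2$. They are therefore exactly the forms
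\[
(x,y)\longmapsto\sum_{a,b=1}^r\Trd\bigl(h(x_a,y_b)\,z_{ba}\bigr),\qquad Z=(z_{ab})\in M_r(Q).
\]
Such a form is symmetric if and only if $Z$ is skew-hermitian. An automorphism $g\in\operatorname{GL}_r(Q)$ of the module replaces $Z$ by $gZ\overline g^{\,t}$. Since skew-hermitian matrices over $Q$ can be diagonalized, every compatible quadratic space is an orthogonal sum of forms $q_z$.
\end{proof}

\section{An exact sequence for biquaternion algebras}\label{sec:exact}

In this section, $A$ is a biquaternion algebra and $\alpha$ is an Albert form of $A$. Thus $n=4$ and $m=2$. The Gersten--Witt complex of $X$ is
\begin{equation}\label{eq:gersten}
W(F)\lra\bigoplus_{x\in X^{(1)}}W(k(x))\lra\bigoplus_{x\in X^{(2)}}W(k(x))\lra\bigoplus_{x\in X^{(3)}}W(k(x)),
\end{equation}
where local parameters at each point are used to identify the terms with Witt groups of fields. Since $X$ is regular of dimension $3$, the cohomology of this complex in degree $j$ is $W^j(X)$; see \cite[Theorem~10.1]{BW}.

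As $A^{\otimes2}$ is split, $X$ carries an invertible sheaf $\LL$ that becomes $\OO(-2)$ over $\ell$, and $\LL^{\otimes2}$ is isomorphic to the canonical sheaf $\omega_X$. Consider the functor
\[
G\colon\DD\lra\DD^b(k),\qquad C\longmapsto R\Gamma(X,C\otimes\LL).
\]
Serre duality gives isomorphisms $G(C^\sharp[3])\simeq G(C)^\vee$. With these, $G$ is the duality-preserving functor that defines the push-forward maps $W^{j+3}(X)\simeq W^{j+3}(X,\omega_X)\to W^j(k)$ of \cite{CH}.

\begin{prop}\label{prop:shifted}
We have $W^1(X)=W^2(X)=0$, and the following sequence is exact:
\[
0\lra W^3(X)\overset{G_*}\lra W(k)\overset{\alpha}\lra W(k)\lra W(X)\lra0.
\]
\end{prop}

\begin{proof}
By \eqref{eq:ext}, the functor $G$ vanishes on $\DD_{-1}$, $\DD_0$ and $\DD_1$, and it restricts to an equivalence $\DD_2\to\DD^b(k)$. It thus induces a duality-preserving equivalence $\DD/\BB\to\DD^b(k)$, whence isomorphisms $W^{j+3}(\DD/\BB)\simeq W^j(k)$. In view of Lemma~\ref{lem:B}, the sequence \eqref{eq:loc} yields $W^1(X)=W^2(X)=0$ and an exact sequence
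\[
0\lra W^3(X)\overset{G_*}\lra W(k)\overset{\partial}\lra W(k)\lra W(X)\lra0.
\]
The class $\qf1$ corresponds to a form on a simple object of $\DD/\BB$. By Lemma~\ref{lem:quotient}, its boundary is a compatible form of dimension $6$, hence is $\qf c\alpha$ for some $c\in k^\times$. The map $\partial$ is additive and commutes with scaling by elements of $k^\times$. It is therefore multiplication by $\qf c\alpha$, which has the same kernel and image as multiplication by $\alpha$.
\end{proof}

\begin{thm}\label{thm:exact}
There are nonzero $k$-linear functionals $s_x\colon k(x)\to k$, for $x\in X^{(3)}$, such that the sequence \eqref{eq:intro2} is exact when its middle maps are those of \eqref{eq:gersten} and the map $\bigoplus_{x\in X^{(3)}}W(k(x))\to W(k)$ is the sum of the transfers $(s_x)_*$.
\end{thm}

\begin{proof}
Splice \eqref{eq:gersten} with the sequence of Proposition~\ref{prop:shifted}. It only remains to identify the composition $W(k(x))\to W^3(X)\to W(k)$ for a closed point $x$. The first map views a $k(x)$-vector space as a sheaf supported at $x$, and a bilinear form on it as a form with values in the line $\Ext^3(k(x),\OO_X)$. The functor $G$ returns the underlying $k$-vector space. The resulting form is obtained by composing with the functional $\Ext^3(k(x),\omega_X)\to k$ given by Serre duality, which is nonzero. After the choice of bases of these $k(x)$-lines, this functional is $s_x$.
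\end{proof}

\begin{cor}\label{cor:ann}
The annihilator of $\alpha$ in $W(k)$ is the sum of the images of the Scharlau transfers $W(L)\to W(k)$, where $L$ runs over the finite extensions of $k$ that split $A$.
\end{cor}

\begin{proof}
The Albert form is hyperbolic over $L$ if and only if $L$ splits $A$. So these transfers annihilate $\alpha$ by Frobenius reciprocity. The converse follows from Theorem~\ref{thm:exact}, because the residue fields of $X$ split $A$.
\end{proof}

\section{Algebras of higher degree}\label{sec:higher}

The algebra $A$ is again arbitrary. The two results of this section come from elements of the Witt kernel over $k(t)$ with a prescribed residue, which we construct first.

\subsection{Prescribing a residue}
For a monic irreducible polynomial $p$, we write $\partial^1_p$ and $\partial^2_p$ for the first and second residue maps defined by the uniformizer $p$.

Suppose that $\ind A$ is even. Then there is a finite separable extension $L/k$ such that $\ind A_L=2$. To see this, pass to the fixed field in $\ell$ of a Sylow $2$-subgroup of $\Gamma$, and climb to $\ell$ by quadratic extensions. The index is at first a nontrivial power of $2$, and it is divided by at most $2$ at each step. We fix such a field $L$, and write $A_L=M_m(Q)$ with $Q$ a quaternion division algebra over $L$.

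\begin{lem}\label{lem:residue}
Let $p\in k[t]$ be the minimal polynomial of a generator $\theta$ of $L/k$. There exists $x\in W(k(t))$ such that $x_{F(t)}=0$ and $\partial^2_p(x)=n_Q$.
\end{lem}

\begin{proof}
By Milnor's exact sequence \cite[Theorem~IX.3.1]{Lam}, there exists $y\in W(k(t))$ whose second residue is $n_Q$ at $p$ and is zero at every other monic irreducible polynomial. As $k$ is algebraically closed in $F$, irreducible polynomials of $k[t]$ remain irreducible over $F$. Moreover, $F[t]/(p)=L(X)$ splits $Q$. So all the second residues of $y_{F(t)}$ vanish, and $y_{F(t)}$ comes from $W(F)$.

Applying $\partial^1_t$, we see that $y_{F(t)}$ is the image of $\partial^1_t(y)\in W(k)$. Hence $x=y-\partial^1_t(y)$ has the required properties.
\end{proof}

\subsection{Restriction to the generic point}

\begin{lem}\label{lem:matrix}
If $Q$ is a quaternion algebra over a field $K$ and $m\ge3$, then $J(M_m(Q))\subset n_Q^2\cdot W(K)$.
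\end{lem}

\begin{proof}
For this algebra we may take $V=S^{\oplus m}$, where $S$ is a space of weight $1$ and dimension $2$ with endomorphism algebra $Q$. Then
\[
\textstyle\bigwedge^mV=\bigoplus_a\bigwedge^{a_1}S\otimes\cdots\otimes\bigwedge^{a_m}S,
\]
where $a$ runs over the elements of $\{0,1,2\}^m$ with sum $m$. The summands indexed by $a$ and $a'$ are orthogonal for $w$ unless $a+a'=(2,\dots,2)$. By Lemma~\ref{lem:compat}, a compatible space $N\otimes\bigwedge^mV$ is therefore Witt equivalent to its subspace $N\otimes S^{\otimes m}$.

On this subspace, $m$ commuting copies of $Q$ act compatibly with quaternion conjugation. The tensor product of the first two is the endomorphism algebra of $Q$ with the involution adjoint to $n_Q$; see \cite[Section~11.A]{BoI}. So the form is $n_Q\otimes q'$, where $q'$ carries a compatible action of the third copy. Thus $q'$ is the trace form of a hermitian form over $Q$, and hence is a multiple of $n_Q$.
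\end{proof}

\begin{thm}\label{thm:inj}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] The map $W(X_K)\to W(K(X))$ is injective for every extension $K/k$.
\item[(b)] This map is injective for $K=k(t)$.
\item[(c)] The index of $A$ is odd, or $\deg A\le4$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\deg A\le4$, then (a) follows from Lemma~\ref{lem:support}. If $\deg A>4$ and $\ind A$ is odd, then $W(K)\to W(X_K)$ is onto by Theorem~\ref{thm:WX}, and $W(K)\to W(K(X))$ is injective by Theorem~\ref{thm:kernel}(a). So (c) implies (a), which clearly implies (b).

Suppose that (c) fails, so that $\ind A$ is even and $n=2m$ with $m\ge3$. Let $x$ be as in Lemma~\ref{lem:residue}. Its image in $W(X_{k(t)})$ vanishes at the generic point. If this image were zero, Theorem~\ref{thm:WX} would give $x\in J(A_{k(t)})$, and then $x_{L(t)}\in n_Q^2\cdot W(L(t))$ by Lemma~\ref{lem:matrix}. The second residue of $x_{L(t)}$ at $t-\theta$ would lie in $n_Q^2\cdot W(L)\subset I^4L$. However, since $p$ is separable, this residue is similar to $n_Q$, whose Clifford invariant is nontrivial. Therefore (b) fails.
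\end{proof}

\subsection{Infinite generation}
The next proposition is known in a stronger form; see Laghribi \cite{Lag}. We include a short proof based on Lemma~\ref{lem:support}.

\begin{prop}\label{prop:I3}
If $A$ has exponent $2$ and index at least $8$, then $W(F/k)\subset I^3k$.
\end{prop}

\begin{proof}
Let $q$ be a form that is hyperbolic over $F$. As $k$ is algebraically closed in $F$, we have $q\in I^2k$. By Merkurjev's theorem, it suffices to show that the Clifford invariant $e_2(q)\in H^2(k,\mu_2)$ is zero.

By Lemma~\ref{lem:support}, there is an open subset $U\subset X$ with complement of codimension at least $4$ over which $q\perp M\simeq M'$, where $M$ and $M'$ are metabolic. Let $E$ and $E'$ be Lagrangians of $M$ and $M'$, and put $\xi=[E']-[E]\in K_0(U)$. Then
\begin{equation}\label{eq:xi}
\xi+\xi^\vee=\dim q\quad\text{in $K_0(U)$.}
\end{equation}
The group $K_0(U)$ is a quotient of $K_0(X)$, which is generated by the bundles $M_i(i)$ with $M_i\in\VV_i$. Since $A$ has exponent $2$, the dimension of $M_i$ is divisible by $\ind A$ for $i$ odd. Hence
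\[
\xi_\ell=\sum_ia_i[\OO(i)],\qquad\text{with $8\mid a_i$ for $i$ odd.}
\]
The Chow groups of $U_\ell$ in codimension $1$ and $2$ are those of $\mathbb P(V)$. Taking the component of degree $2$ of the Chern character in \eqref{eq:xi}, we get $\sum i^2a_i=0$. Reduction modulo $8$ shows that $\sum_jj^2a_{2j}$ is even. So $\sum_jja_{2j}$ is even, and $\sum ia_i$ is divisible by $4$. Now $\Pic U=\Pic X$ is generated by a sheaf that becomes $\OO(2)$ over $\ell$. Therefore $\det\xi$ is a square in $\Pic U$.

By \cite[Section~5]{EKV}, a metabolic bundle with a Lagrangian $E$ of rank $r$ has total Stiefel--Whitney class $\sum_i(1+(-1))^{r-i}c_i(E)$ in \'etale cohomology with coefficients $\mathbb Z/2$. Here $(-1)$ is the class of $-1$ in degree $1$. Let $q_0$ be the hyperbolic form of the same dimension as $q$. Applying the formula to $M$ and $M'$, we obtain
\[
e_2(q)_U=w_2(q)_U-w_2(q_0)_U=c_1(\xi)=0\quad\text{in $H^2(U,\mu_2)$.}
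\]
Over a separable closure of $k$, the group $H^1(U,\mu_2)$ is zero. The Hochschild--Serre spectral sequence therefore shows that $H^2(k,\mu_2)\to H^2(U,\mu_2)$ is injective. Hence $e_2(q)=0$.
\end{proof}

\begin{thm}\label{thm:notfg}
Let $A$ have exponent $2$. If $\ind A\le4$, then $W(K(X)/K)$ is a principal ideal of $W(K)$ for every extension $K/k$. If $\ind A\ge8$, then $W(F(t)/k(t))$ is not a finitely generated ideal of $W(k(t))$.
\end{thm}

\begin{proof}
The first assertion is contained in Theorem~\ref{thm:kernel}. Assume that $\ind A\ge8$ and that $W(F(t)/k(t))$ is generated by $x_1,\dots,x_r$. Since $\ind A_{k(t)}=\ind A$, Proposition~\ref{prop:I3} shows that every $x_i$ lies in $I^3k(t)$.

The field $k$ is infinite because $A$ is not split, so the generators of $L/k$ have infinitely many minimal polynomials. We may thus choose one of them, say $p$, such that $\partial^2_p(x_i)=0$ for all $i$. The map $\partial^1_p+\partial^2_p$ is a ring homomorphism $W(k(t))\to W(L)$ that preserves the fundamental ideals. Hence $\partial^1_p(x_i)\in I^3L$ for all $i$. For any $y_1,\dots,y_r\in W(k(t))$, it follows that
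\[
\partial^2_p\Bigl(\sum_ix_iy_i\Bigr)=\sum_i\partial^1_p(x_i)\,\partial^2_p(y_i)\in I^3L.
\]
But Lemma~\ref{lem:residue} provides an element of $W(F(t)/k(t))$ with second residue $n_Q\notin I^3L$ at $p$. This contradiction completes the proof.
\end{proof}

\end{document}
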